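\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcp}{\textsc{Min-Color Path}}
\newcommand{\lp}{\textsc{Route-LP}}
\newcommand{\opt}{\mathit{OPT}}

\title{A Simple Factor 3 Approximation for Navigating Through\\ Connected Obstacles in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many obstacles must a path between two points of the plane touch, if every obstacle is connected? Kumar, Lokshtanov, Saurabh and Suri [SODA 2021] showed how to approximate this number within a constant factor. Their proof and its later simplification both depend on a small diameter decomposition theorem for string graphs. We give a short, self-contained proof that needs no decomposition and achieves the factor $3$. The algorithm solves a linear program, computes one shortest path potential on the faces, and rounds the potential down after a common shift. The analysis rests on one inequality about winding numbers. A separate section gives a self-contained proof for the prize collecting Steiner forest extension.
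\end{abstract}

\section{Introduction}

An instance of \mcp{} consists of a graph $G=(V,E)$, vertices $s$ and $t$, and a set of colors $\sigma(v)\subseteq[m]$ for each vertex $v$. A path $\pi$ uses the colors $\sigma(\pi)=\bigcup_{v\in\pi}\sigma(v)$, and we seek an $s$-$t$ path that uses as few colors as possible. We write $\opt$ for this minimum. The instance is \emph{color-connected} if the vertices carrying any one color induce a connected subgraph. Planar color-connected instances describe arrangements of connected obstacles in the plane. They arise as \textsc{Barrier Resilience} in sensor networks and as \textsc{Minimum Constraint Removal} in motion planning.

Constant factor approximations were first found for unit discs~\cite{BK,CK}. For general connected obstacles, Bandyapadhyay et al.~\cite{BKSV} obtained the ratio $O(\sqrt{|V|})$. The problem is at least as hard to approximate as \textsc{Vertex Cover}~\cite{EK}, so no constant below $2$ is possible under the Unique Games Conjecture~\cite{KR}.

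The main theorem of Kumar, Lokshtanov, Saurabh and Suri~\cite{KLSS} is an $O(1)$-approximation for all planar color-connected instances. The simplest earlier proof that we know is due to the same authors and Xue~\cite{KLSSX}, who recast the problem as hitting the odd cycles of a labeled intersection graph. Both proofs round a linear program by cutting the intersection graph of the obstacles into pieces of small diameter, using a theorem of Lee~\cite{Lee}. An error was later found in Lee's proof. Davies, Rz\k{a}\.{z}ewski, Spalding-Jamieson and Walczak~\cite{DRSW} describe the error and prove a decomposition theorem that covers the case of string graphs needed there. We dispense with this ingredient altogether.

\begin{theorem}\label{thm:main}
\mcp{} on color-connected planar graphs has a deterministic polynomial time $3$-approximation algorithm.
\end{theorem}

The proof assumes only the Jordan curve theorem, the duality of cuts and cycles in plane graphs, and polynomial time algorithms for linear programming and shortest paths. We know of no earlier explicit constant for general connected obstacles.

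Kumar et al.\ also extend their theorem to \textsc{Prize Collecting Min-Color Steiner Forest}. There, each of several pairs $(s_i,t_i)$ must be either joined by a path or abandoned at a penalty $w_i\in[0,\infty]$. The objective is the number of colors on the union of the paths plus the penalties paid. We recover this extension by a separate argument, which stays closer to the earlier approach.

\begin{theorem}\label{thm:forest}
\textsc{Prize Collecting Min-Color Steiner Forest} on color-connected planar graphs has a deterministic polynomial time $151$-approximation algorithm.
\end{theorem}

\paragraph{Our Methods.}
As in~\cite{KLSS,KLSSX}, a linear program assigns values $x_c$ to the obstacles so that every closed chain of obstacles separating $s$ from $t$ costs at least $1$. We can afford every obstacle with $x_c\ge 1/3$. The earlier proofs record only the parity of the number of times a chain winds around $s$. We keep the integer. A chain that winds $k\geq 1$ times contains a loop that winds exactly once. This loop costs at least $1$, while detaching it duplicates only two obstacles, each of value below $1/3$. By induction the chain costs at least $k/3$. Thus the length function ``three times the cost minus the winding number'' has no negative cycle, and rounding its shortest path potential produces the path.

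The proof also sharpens the approximate min-max theorem of~\cite{KLSS}. A \emph{color separator} is a set of colors that meets $\sigma(\pi)$ for every $s$-$t$ path $\pi$. Let $\tau$ be the largest total of nonnegative weights on color separators such that the separators containing any one color weigh at most $1$.

\begin{theorem}\label{thm:minmax}
Every planar color-connected instance satisfies $\tau\le\opt\le3\tau$.
\end{theorem}

Several ingredients are borrowed. The coloring of the dual graph, the special treatment of large LP values, and the two-layer graph of Section~\ref{sec:solve} follow~\cite{KLSS}. Our relaxation is a form of the odd cycle relaxation of~\cite{KLSSX}. Shortest path potentials in the dual, with lengths shifted along a fixed $s$-$t$ path, come from planar maximum flow algorithms; see Hassin~\cite{Has}, Venkatesan~\cite{Ven} and Erickson~\cite{Eri}. The topological facts of Section~\ref{sec:winding} and rounding by a random shift are folklore. The new step is Lemma~\ref{lem:key}, together with its use to round this relaxation by a single potential.

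\paragraph{Organization.}
Section~\ref{sec:defs} sets up the linear program, and Section~\ref{sec:winding} proves two facts about winding numbers. Section~\ref{sec:round} rounds the program and Section~\ref{sec:solve} solves it, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:minmax}. Section~\ref{sec:forest} is needed only for Theorem~\ref{thm:forest}.

\section{Basic Definitions and Roadmap}\label{sec:defs}

We may assume that $G$ is simple and connected, that $s\ne t$, and that every color occurs. Give each edge $uv$ the colors $\sigma(uv)=\sigma(u)\cup\sigma(v)$, and put $\sigma(F)=\bigcup_{e\in F}\sigma(e)$ for $F\subseteq E$. An $s$-$t$ path has the same colors on its edges as on its vertices.

Embed $G$ in the plane, and let $G^*$ be its dual multigraph, with vertex set $V^*$. For a color $c$, let $D_c$ be the subgraph of $G^*$ formed by the duals of the edges carrying $c$. \emph{The graph $D_c$ is connected.} Indeed, the duals of the edges at a vertex of $G$ form a closed walk, the walks of adjacent vertices share an edge, and the vertices carrying $c$ are connected in $G$.

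\begin{definition}[Winding Number]
Fix an $s$-$t$ path $P$ in $G$. The \emph{winding number} $\omega(W)$ of a walk $W$ in $G^*$ is the number of times it crosses $P$ from left to right minus the number of times it crosses $P$ from right to left.
\end{definition}

Winding numbers add under concatenation and change sign under reversal. An \emph{arc} is an oriented edge of $G^*$, viewed as a walk of one step.

\begin{definition}[Route]
A \emph{route} is a walk $W$ in $G^*$ divided into consecutive \emph{legs}, where each leg is labeled with a color $c$ and is a walk in $D_c$. For $x\in\mathbb R_{\ge0}^m$, a leg labeled $c$ costs $x_c$. The cost $x(W)$ is the sum of the costs of the legs.
\end{definition}

A color that labels several legs is paid for several times, and the empty route costs $0$. Cutting a route in two at a vertex splits at most one leg, so the total cost grows by at most the cost of that leg.

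\paragraph{An LP Formulation.}
We call the following program \lp.
\begin{align*}
\text{minimize}\quad&\sum_{c\in[m]}x_c\\
\text{subject to}\quad&x(W)\ge1\quad\text{for every closed route $W$ with $\omega(W)$ odd},\\
&x\ge0.
\end{align*}
We show in Section~\ref{sec:winding} that its optimum is at most $\opt$. The routine proof of the next lemma is postponed to Section~\ref{sec:solve}.

\begin{lemma}\label{lem:solve}
An optimal solution of \lp{} can be found in polynomial time.
\end{lemma}

\section{Properties of Winding Numbers}\label{sec:winding}

Cycles are simple, and include loops and pairs of parallel edges. By the Jordan curve theorem, $P$ alternately enters and leaves the region bounded by a cycle $\gamma$ of $G^*$, so its successive crossings with $\gamma$ have opposite signs. Hence
\begin{equation}\label{eq:jordan}
\omega(\gamma)=\pm1\ \text{ if $\gamma$ separates $s$ from $t$},\qquad \omega(\gamma)=0\ \text{ otherwise}.
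\end{equation}
A walk in $G^*$ \emph{avoids} $F\subseteq E$ if it crosses no edge of $F$.

\begin{lemma}\label{lem:dual}
If $F\subseteq E$ contains an $s$-$t$ path, then every closed walk avoiding $F$ has winding number $0$. Otherwise, some closed walk avoiding $F$ has winding number $1$.
\end{lemma}

\begin{proof}
In the first case no cycle avoiding $F$ separates $s$ from $t$. A closed walk decomposes into cycles and edges traversed there and back, so~\eqref{eq:jordan} gives the claim. In the second case $E\setminus F$ contains a minimal $s$-$t$ cut. Its dual is a cycle separating $s$ from $t$, and one orientation of this cycle has winding number $1$.
\end{proof}

In particular, a closed route of odd winding number crosses every $s$-$t$ path $\pi$, and the leg that does so has its label in $\sigma(\pi)$. The indicator vector of $\sigma(\pi)$ is therefore feasible, so \emph{the optimum of \lp{} is at most $\opt$.}

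\begin{lemma}\label{lem:loop}
A closed walk of positive winding number has a contiguous closed subwalk of winding number exactly $1$.
\end{lemma}

\begin{proof}
Among the contiguous closed subwalks of positive winding number, let $B$ have the fewest edges. Let $a$ be its first arc. Follow the rest of $B$, and at each vertex reached, skip ahead to the last occurrence of that vertex. The edges followed after $a$ form a simple path $Q$, possibly empty. Each skipped portion is a closed subwalk shorter than $B$, so its winding number is at most $0$. The walk $aQ$ is either a cycle or one edge traversed there and back. By~\eqref{eq:jordan}, $\omega(B)\le\omega(aQ)\le1$.
\end{proof}

\section{A 3-Approximation Algorithm}\label{sec:round}

Let $x$ be feasible for \lp. A color $c$ is \emph{light} if $x_c<1/3$, and a route is \emph{light} if all its labels are light.

\begin{lemma}\label{lem:key}
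Every closed light route $W$ satisfies $\omega(W)\le3x(W)$.
\end{lemma}

\begin{proof}
We use induction on $\omega(W)$; the claim is trivial if $\omega(W)\le0$. Otherwise Lemma~\ref{lem:loop} lets us write $W=ABC$, where $B$ is closed and $\omega(B)=1$. The two cuts add at most $2/3$ to the total cost. Feasibility gives $x(B)\ge1$, and $AC$ is a closed light route of winding number $\omega(W)-1$. Therefore
\[
3x(W)\ \ge\ 3x(B)+3x(AC)-2\ \ge\ 3+(\omega(W)-1)-2\ =\ \omega(W).\qedhere
\]
\end{proof}

Let $c$ be light. A closed walk in $D_c$ and its reverse are routes with one leg, so their winding numbers are at most $3x_c<1$, and hence both are $0$. Fix a root in $D_c$, and let $h_c(v)\in\mathbb Z$ be the winding number of any walk in $D_c$ from the root to $v$. This is well defined, and
\begin{equation}\label{eq:height}
\omega(L)=h_c(v)-h_c(u)\qquad\text{for every walk $L$ from $u$ to $v$ in $D_c$.}
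\end{equation}

\begin{lemma}\label{lem:potential}
In polynomial time one can find $p:V^*\to\mathbb R$ such that, for every light color $c$, the values of $p+h_c$ on $D_c$ lie in an interval of length $3x_c$.
\end{lemma}

\begin{proof}
Build a directed multigraph on $V^*$. For each light $c$ and each ordered pair $u,v$ of vertices of $D_c$, add an edge $u\to v$ of length $3x_c-h_c(v)+h_c(u)$. Since $D_c$ is connected, this edge represents a leg from $u$ to $v$. By~\eqref{eq:height}, a directed cycle represents a closed light route $W$ and has length $3x(W)-\omega(W)$, which is nonnegative by Lemma~\ref{lem:key}.

The Bellman--Ford algorithm therefore computes the least length $p(v)$ of a possibly empty directed walk ending at $v$. For all $u,v$ in $D_c$ we have $p(v)\le p(u)+3x_c-h_c(v)+h_c(u)$, as required.
\end{proof}

For a real number $\theta$, let $F_\theta$ consist of the edges of $G$ whose dual arc $a$, from $u$ to $v$, satisfies
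\[
\omega(a)\ \ne\ \lfloor p(u)+\theta\rfloor-\lfloor p(v)+\theta\rfloor .
\]
This condition does not depend on the orientation of $a$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1.}\\
\textsc{Input}: A color-connected planar graph $(G,\sigma)$ and vertices $s,t$.\\
\textsc{Output}: An $s$-$t$ path with at most $3\,\opt$ colors.
\begin{enumerate}
\item Find an optimal solution $x$ of \lp.
\item Compute the potential $p$ of Lemma~\ref{lem:potential}.
\item Choose $\theta\in\{-p(v):v\in V^*\}$ minimizing $|\sigma(F_\theta)|$, and return an $s$-$t$ path in $F_\theta$.
\end{enumerate}
\end{minipage}}
\end{center}

We first bound the number of colors, and then check that the path exists.

\begin{lemma}\label{lem:cost}
If $\theta$ is uniform in $[0,1)$, then $\Pr[c\in\sigma(F_\theta)]\le3x_c$ for every color $c$.
\end{lemma}

\begin{proof}
We may assume that $c$ is light, since otherwise $3x_c\ge1$. Suppose an edge of $F_\theta$ carries $c$. Its dual arc, from $u$ to $v$, lies in $D_c$. By~\eqref{eq:height} and the integrality of $h_c$, the condition defining $F_\theta$ reads
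\[
\lfloor p(u)+h_c(u)+\theta\rfloor\ \ne\ \lfloor p(v)+h_c(v)+\theta\rfloor .
\]
So the interval of Lemma~\ref{lem:potential}, shifted by $\theta$, contains an integer. This event has probability $3x_c$.
\end{proof}

\begin{lemma}\label{lem:path}
For every $\theta$, the set $F_\theta$ contains an $s$-$t$ path.
\end{lemma}

\begin{proof}
On a closed walk avoiding $F_\theta$, each arc from $u$ to $v$ has winding number $\lfloor p(u)+\theta\rfloor-\lfloor p(v)+\theta\rfloor$. These terms telescope to $0$. Apply Lemma~\ref{lem:dual}.
\end{proof}

By Lemma~\ref{lem:cost}, some $\theta$ satisfies $|\sigma(F_\theta)|\le3\sum_c x_c\le3\,\opt$. The map $\theta\mapsto F_\theta$ has period $1$. It is constant on each interval $[\theta',\theta'')$ between consecutive points of $\{-p(v):v\in V^*\}+\mathbb Z$. Step~3 therefore examines every possible set $F_\theta$, and Lemma~\ref{lem:path} supplies the path. The running time is polynomial by Lemmas~\ref{lem:solve} and~\ref{lem:potential}. We have obtained the main theorem.

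\begin{mainthm}
\mcp{} on color-connected planar graphs has a deterministic polynomial time $3$-approximation algorithm.
\end{mainthm}

Since Lemma~\ref{lem:cost} treats each color separately, the same proof works when the colors have nonnegative weights.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
By LP duality, $\tau$ is the minimum of $\sum_c x_c$ over all $x\ge0$ that give every color separator total value at least $1$. The indicator vector of the colors of an optimal path qualifies, so $\tau\le\opt$. By the remark after Lemma~\ref{lem:dual}, the labels of a closed route of odd winding number form a color separator. Every such $x$ is thus feasible for \lp, and Lemmas~\ref{lem:cost} and~\ref{lem:path} give $\opt\le3\tau$.
\end{proof}

\section{Solving the Linear Program}\label{sec:solve}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Form a directed multigraph $H$ on $V^*\times\mathbb Z_2$. For each color $c$, add an edge of length $x_c$ from $(u,i)$ to $(v,j)$ whenever $D_c$ has a walk from $u$ to $v$ of winding number $j-i$ modulo $2$. A search of $D_c$ that tracks parity finds these edges. Closed routes of odd winding number starting at $r$ correspond to walks from $(r,0)$ to $(r,1)$ in $H$, and cost corresponds to length.

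For each $r\in V^*$, introduce a variable $d_r(\xi)$ for every node $\xi$ of $H$. Replace the route constraints by
\[
d_r(r,0)=0,\qquad d_r(r,1)\ge1,\qquad d_r(\eta)\le d_r(\xi)+x_c\quad\text{for each edge $\xi\to\eta$ of color $c$.}
\]
Summing along a walk shows that the new constraints imply the old ones. Conversely, if $x$ is feasible, take $d_r(\xi)$ to be the minimum of $1$ and the distance from $(r,0)$ to $\xi$. So \lp{} is equivalent to a linear program of polynomial size.
\end{proof}

\section{Connecting Many Pairs}\label{sec:forest}

This section proves Theorem~\ref{thm:forest}. Each pair now has its own winding number, so we return to the strategy of~\cite{KLSS,KLSSX} and use a decomposition. A general decomposition theorem for string graphs appears in~\cite{DRSW}, and we claim no novelty for the existence of one. We prove the version we need by running the chopping procedure of Klein, Plotkin and Rao~\cite{KPR} twice in $G^*$, with route costs as distances.

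Let $y\in\mathbb R^m_{\ge0}$. In this section costs refer to $y$, and $c$ is \emph{light} if $y_c<1$. Let $D$ be the union of the graphs $D_c$ over light $c$. For a connected subgraph $K$ of $D$, let $d_K(u,v)$ be the least cost of a light route from $u$ to $v$ that stays in $K$. This is a pseudometric in which adjacent vertices are at distance less than $1$. Fix an ordering of $V^*$, and let $f_K$ be the $d_K$-distance from the first vertex of $K$, its \emph{root}.

To \emph{chop} $K$ with shift $\theta$, delete each edge $uv$ with $\lfloor f_K(u)+\theta\rfloor\ne\lfloor f_K(v)+\theta\rfloor$. Chop all components of $D$ with shift $\theta_1$, and then all resulting components with shift $\theta_2$. Call the remaining graph $D'$.

\begin{lemma}\label{lem:chop}
If $\theta_1,\theta_2$ are independent and uniform in $[0,1)$, then for each light $c$ the graph $D_c$ loses an edge with probability at most $2y_c$. For all shifts, any two vertices in one component of $D'$ are joined by a route of cost less than $37$.
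\end{lemma}

\begin{proof}
If $D_c$ is intact before a round, it lies in one component $K$, and $f_K$ varies by at most $y_c$ on it. It then loses an edge in that round with probability at most $y_c$. This proves the first claim.

For the second, we use the following property of any $K$ and any $\lambda>0$.
\begin{itemize}
\item[$(*)$] The set $\{f_K<\lambda\}$ is connected. From any other vertex $v$ of $K$, a light route in $K$ of cost less than $f_K(v)-\lambda+1$ leads to a neighbor of this set, and $\lambda\le f_K\le f_K(v)$ along that route.
\end{itemize}
To see this, take a cheapest light route in $K$ from the root to a vertex $v$. Its prefixes cost at most $f_K(v)$, so $f_K\le f_K(v)$ along it, which gives connectivity. If $f_K(v)\ge\lambda$, cut it at the vertex following its last visit to $\{f_K<\lambda\}$. The first part costs at least $\lambda$ and the cut adds less than $1$. The reverse of the second part is the required route.

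Let $K_0\supseteq K_1\supseteq K_2$ be components after zero, one and two rounds. Write $f_j=f_{K_j}$ and $d=d_{K_1}$. The first chop confines $K_1$ to a band $\alpha\le f_0<\alpha+1$ within which it deletes no edge. The second confines $K_2$ to a band $\beta\le f_1<\beta+1$. If $\alpha\le0$ or $\beta\le5$, any two vertices of $K_2$ are joined through a root at cost less than $12$. Otherwise
\[
A=\{v\in V(K_0):f_0(v)<\alpha\},\qquad B=\{v\in V(K_1):f_1(v)<\beta-5\},\qquad C=V(K_2)
\]
are disjoint, nonempty and connected.

Fix $u\in C$. By $(*)$, a light route in $K_1-B$ of cost less than $7$ leads from $u$ to a neighbor of $B$. Let $Q$ be the set of vertices after its last visit to $C$. Along this part, $f_1$ starts above $\beta-1$, ends below $\beta-4$, and changes by less than $1$ per step. Hence some $u'\in Q$ has $\beta-3<f_1(u')<\beta-2$.

By $(*)$ for $K_0$, a light route of cost less than $2$ leads from $u'$ to a neighbor of $A$. It stays in the band $\alpha\le f_0<\alpha+1$, and hence in $K_1$. Thus $\beta-5<f_1<\beta$ along it, so it misses $B$ and $C$. Let $T_u$ consist of $Q$ and the vertices of this route. Then $T_u$ is connected, is disjoint from $A\cup B\cup C$, and has a neighbor in each of $A$, $B$ and $C$. All its vertices are at $d$-distance less than $9$ from $u$.

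Suppose $u,v\in C$ have $d(u,v)\ge37$. On a $u$-$v$ path in $K_2$, take the first vertex $w$ with $d(u,w)\ge18$. Then $d(u,w)<19$, so $d(w,v)>18$. The sets $T_u,T_v,T_w$ are therefore disjoint. Together with $A,B,C$ they form a $K_{3,3}$ minor of the planar graph $G^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The components of $G$ share no colors and can be treated separately; a pair split between components must be abandoned. If $s_i=t_i$, move $t_i$ to a new colorless leaf attached to $s_i$. So assume that $G$ is connected and $s_i\ne t_i$, and let $\omega_i$ be the winding number for pair $i$.

Minimize $\sum_c x_c+\sum_i w_iz_i$ over $x,z\ge0$, subject to $x(W)\ge1-z_i$ for every $i$ and every closed route $W$ with $\omega_i(W)$ odd. Fix $z_i=0$ when $w_i=\infty$. This program is a relaxation by Lemma~\ref{lem:dual}. It is solved as in Section~\ref{sec:solve}, with one graph $H$ per pair and the constraints $d_r(r,1)\ge1-z_i$.

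Abandon the pairs with $z_i\ge1/151$, paying at most $151\sum_i w_iz_i$. Put $y=151x/2$. For each remaining pair $i$, every closed route $W$ with $\omega_i(W)$ odd has $y(W)>75$. Construct $D'$, and let $F$ be the set of edges of $G$ whose duals are not in $D'$. A light color $c$ appears on $F$ only if $D_c$ lost an edge, and every other color has $y_c\ge1$. By Lemma~\ref{lem:chop}, the expectation of $|\sigma(F)|$ is at most $2\sum_c y_c=151\sum_c x_c$. Each round has at most $|V^*|$ distinct outcomes, so we can try them all and keep the best $F$.

It remains to show that $F$ joins each remaining pair $i$. A nonempty closed walk $Z$ avoiding $F$ lies in one component of $D'$. Fix a vertex $r$ of $Z$, and for each vertex $v$ of $Z$ choose a route $R_v$ from $r$ to $v$ of cost less than $37$. Each arc $a$ of $Z$, from $u$ to $v$, can be labeled with a light color. The closed route $R_u\,a\,R_v^{-1}$ then costs less than $75$, so its winding number $\omega_i$ is even. These numbers sum to $\omega_i(Z)$, which is therefore even. By Lemma~\ref{lem:dual}, $F$ contains an $s_i$-$t_i$ path.
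\end{proof}

\section{Conclusion}

For a single pair of terminals, one potential on the faces replaces the decomposition theorem and gives the ratio $3$. Under the Unique Games Conjecture, the best possible ratio therefore lies between $2$ and $3$. We leave open whether \lp{} can be rounded with a loss of only $2$, and whether a comparably small constant holds for many pairs.

\end{document}
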